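\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{cor}[theorem]{{\sc Corollary}}
\newtheorem{prop}[theorem]{{\sc Proposition}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{{\sc Remark}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\providecommand{\abs}[1]{\lvert #1\rvert}
\providecommand{\fnorm}[1]{\lVert #1\rVert_\infty}

\begin{document}
\title[Beta approximation for the P\'olya urn]{A short proof of D\"obler's Beta approximation theorem for the P\'olya urn}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using Stein's method of exchangeable pairs, D\"obler bounded the distance, measured by smooth test functions, between the fraction of red draws from a P\'olya urn and its Beta limit. We prove this theorem, with its explicit constants and for all parameters, by conditioning on the limit and applying Taylor's formula once. The argument uses no Stein equation, removes the term involving the first derivative of the test function and gives the best constant for every number of draws. In an independent supplement we give a short proof of D\"obler's plug-in theorem for the Beta distribution, based on polynomial solutions of the Stein equation and the maximum principle.
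\end{abstract}

\maketitle

\section{Introduction}\label{intro}
The convergence of the fraction of red draws from a P\'olya urn to a Beta distribution is a classical limit theorem, whose error after $n$ draws has been estimated in several ways. Goldstein and Reinert \cite{GR13} obtained the optimal order $n^{-1}$ in the Wasserstein distance by comparing a discrete and a continuous Stein operator. D\"obler \cite{Doe12,Doe15} developed an exchangeable pairs approach and derived an explicit bound of the same order for test functions with a Lipschitz derivative \cite[Theorem 2.1]{Doe15}. Exchangeable pairs were later used for urns with several colours by Gan, R\"ollin and Ross \cite{GRR17}, and for a first order correction by Rapin and Swan \cite{RS26}. All of these proofs depend on estimates for the solution of a Stein equation. Mijoule, Peccati and Swan \cite{MPS16} instead combined de Finetti's representation with a Berry--Esseen bound and an analysis of Gaussian perturbations of the mixing law, while Janson \cite{Jan20} estimated the exact probabilities directly, without explicit constants.

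The purpose of this paper is to show that \cite[Theorem 2.1]{Doe15} follows from the mean and the variance of the binomial distribution. Given the Beta limit $Z$, the fraction $W$ of red draws has mean $Z$ and variance $Z(1-Z)/n$. Hence, if $h(W)$ is expanded around $Z$, the linear term has expectation zero and the remainder has expectation of order $n^{-1}$. This replaces the exchangeable pair, its two regression properties, the Stein equation and the bounds on its solution and on two of its derivatives.

The ingredients are classical, and some earlier work comes close to combining them. The mixture formula \eqref{mixture} below is mentioned in \cite{Doe12} as a way to prove weak convergence. In \cite[Proposition 3.1]{MPS16} the second moment of $W-Z$ is used to bound the Wasserstein distance by a multiple of $n^{-1/2}$, and a quadratic test function is used for a lower bound of order $n^{-1}$. Our equality case is that computation. For a fixed value of $Z$, our Taylor estimate is the textbook error bound for Bernstein polynomials, for whose theory we refer to \cite{Lor86}. The link with these polynomials is noted in \cite[Section 4.2.1]{RS26}, where the correction term is identified as the Beta average of the leading term in Voronovskaya's formula. Our contribution is the observation that the elementary estimate already contains D\"obler's theorem in full and is its sharp form. We are not aware of an earlier proof of the theorem along these lines.

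The paper is organized as follows. In Section \ref{urn} we describe the model, state the main result, Theorem \ref{mt}, and derive the mixture formula. In Section \ref{general} we prove a bound for an arbitrary mixing law and complete the proof of Theorem \ref{mt}. The rest of the paper is not needed for that proof. Since the urn bound is obtained in \cite{Doe15} from a plug-in theorem which has other uses, we give a short derivation of that theorem too. This is done in Section \ref{beta}, with two proofs postponed to Section \ref{proofs}.

\section{The P\'olya urn model and motivation of the approach}\label{urn}
An urn starts with $r$ red and $w$ white balls. Balls are drawn one at a time, uniformly at random, and each is put back along with $c$ new balls of its colour. Here $r,w,c$ are positive integers. Let $X_j=1$ if the $j$-th draw is red and $X_j=0$ otherwise. For $n\geq1$ put
\[
W:=\frac1n\sum_{j=1}^nX_j\,,\qquad a:=\frac rc\,,\qquad b:=\frac wc\,,\qquad s:=a+b\,.
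\]
The distribution $Beta(a,b)$ has density $x^{a-1}(1-x)^{b-1}/B(a,b)$ on $(0,1)$, where
\begin{equation}\label{betafun}
B(a,b)=\int_0^1t^{a-1}(1-t)^{b-1}dt=\frac{\Gamma(a)\Gamma(b)}{\Gamma(a+b)}\,.
\end{equation}
The constants of \cite{Doe15} are defined for $a,b>0$ by
\begin{align}
C(a,b)&:=2(a+b)
\begin{cases}
B(a,b),&a\leq1,\ b\leq1\\
1/a,&a\leq1<b\\
1/b,&b\leq1<a\\
1/\bigl(abB(a,b)\bigr),&a>1,\ b>1
\end{cases}\qquad\text{for }a\neq b\,,\label{con1}\\
C(a,a)&:=
\begin{cases}
4,&a<1\\
2a\sqrt\pi\,\Gamma(a)/\Gamma(a+\tfrac12)=2aB(a,\tfrac12),&a\geq1\,.
\end{cases}\label{con2}
\end{align}
We write $h\in C^{1,1}([0,1];\R)$ if $h$ is differentiable on $[0,1]$ and $h'$ is Lipschitz. In this case $\fnorm{h''}$ stands for the least Lipschitz constant of $h'$.

\begin{theorem}\label{mt}
Let $Z\sim Beta(a,b)$. For all $n\geq1$ and $h\in C^{1,1}([0,1];\R)$,
\begin{equation}\label{sharp}
\bigl|E[h(W)]-E[h(Z)]\bigr|\leq\frac{ab}{2n(a+b)(a+b+1)}\fnorm{h''}\,,
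\end{equation}
with equality for $h(x)=x^2$. In particular,
\begin{align}
&\bigl|E[h(W)]-E[h(Z)]\bigr|\notag\\
&\quad\leq\frac{C(a,b)}{n}\fnorm{h'}\biggl(\frac{ab}{a+b}+\frac{(a+b)C(a+1,b+1)}{6}\Bigl(1+\frac{a+b-1}{n}\Bigr)\biggr)\notag\\
&\qquad+\frac{C(a+1,b+1)}{6n}\fnorm{h''}\Bigl(1+\frac{a+b-1}{n}\Bigr)\,.\label{original}
\end{align}
\end{theorem}

Inequality \eqref{original} is \cite[Theorem 2.1]{Doe15}. The Wasserstein bound of \cite{GR13} covers all Lipschitz test functions, which \eqref{sharp} does not. On the other hand, as is pointed out in \cite{Doe15}, that bound exceeds the right hand side of \eqref{original} for some $a$, $b$ and $h$.

Our starting point is the joint law of the draws. If $i$ of the first $j$ draws were red, then the next one is red with probability $(a+i)/(s+j)$ and white with probability $(b+j-i)/(s+j)$. Multiplying these probabilities and using \eqref{betafun} and $\Gamma(t+1)=t\Gamma(t)$, we get for $x_1,\dotsc,x_n\in\{0,1\}$ with sum $k$
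\begin{align}
P(X_1=x_1,\dotsc,X_n=x_n)&=\frac{\prod_{i=0}^{k-1}(a+i)\prod_{i=0}^{n-k-1}(b+i)}{\prod_{j=0}^{n-1}(s+j)}\notag\\
&=\frac{B(a+k,b+n-k)}{B(a,b)}=E\bigl[Z^k(1-Z)^{n-k}\bigr]\,.\label{mixture}
\end{align}
Thus the draws have the same law as $n$ tosses of a coin whose success probability $Z$ has first been sampled from $Beta(a,b)$.

In this coupling $W-Z$ is typically of order $n^{-1/2}$, so that estimating its absolute value gives only that rate (see \cite[Remark 1.8]{Jan20}). To reach the rate $n^{-1}$ we use that $W-Z$ is centered given $Z$.

\section{The general bound}\label{general}
The following estimate holds for every law of the success probability.

\begin{prop}\label{genprop}
Let $Z$ take values in $[0,1]$ and suppose that, given $Z$, the random variable $nW$ is binomial with parameters $n$ and $Z$. Then, for all $h\in C^{1,1}([0,1];\R)$,
\[
\bigl|E[h(W)]-E[h(Z)]\bigr|\leq\frac{E[Z(1-Z)]}{2n}\fnorm{h''}\,,
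\]
with equality for $h(x)=x^2$.
\end{prop}

\begin{proof}
We have $E[W-Z\,|\,Z]=0$ and $E[(W-Z)^2\,|\,Z]=Z(1-Z)/n$. The first identity gives $E[h'(Z)(W-Z)]=0$. Hence, by Taylor's formula and the second identity,
\begin{align*}
\bigl|E[h(W)]-E[h(Z)]\bigr|&=\bigl|E\bigl[h(W)-h(Z)-h'(Z)(W-Z)\bigr]\bigr|\\
&\leq\frac{\fnorm{h''}}{2}E\bigl[(W-Z)^2\bigr]=\frac{E[Z(1-Z)]}{2n}\fnorm{h''}\,.
\end{align*}
For $h(x)=x^2$ the Taylor remainder equals $(W-Z)^2$ and $\fnorm{h''}=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt}]
The theorem involves only the laws of $W$ and $Z$, so by \eqref{mixture} we may assume that they are coupled as in Proposition \ref{genprop}. Since $E[Z(1-Z)]=ab/(s(s+1))$, which is the case $n=2$, $k=1$ of \eqref{mixture}, we obtain \eqref{sharp} and its equality case.

It remains to compare constants. Let $\alpha:=a+1$ and $\beta:=b+1$. The integral in \eqref{betafun} shows that $B(\alpha,\beta)\leq1/\alpha\leq B(\alpha,\frac12)$, so both \eqref{con1} and \eqref{con2} give $C(\alpha,\beta)\geq2$. The number $1+(s-1)/n$ lies between $1$ and $s$, and so it is at least $s/(s+1)$. As $ab\leq s^2/4$, it follows that
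\[
\frac{ab}{2ns(s+1)}\leq\frac1{8n}\cdot\frac{s}{s+1}\leq\frac{C(\alpha,\beta)}{6n}\Bigl(1+\frac{s-1}{n}\Bigr)\,.
\]
Thus the right hand side of \eqref{sharp} is at most the last term of \eqref{original}, and the other term is nonnegative.
\end{proof}

\begin{remark}
Theorem \ref{mt} says that the Zolotarev distance of order two between $W$ and $Z$, that is, the supremum of $\abs{E[h(W)]-E[h(Z)]}$ over $\fnorm{h''}\leq1$, equals $ab/(2ns(s+1))$. This is an instance of the known fact that, for two laws in convex order, this distance is half the difference of the variances (see e.g. \cite{BV02}).
\end{remark}

\section{The plug-in theorem for the Beta distribution}\label{beta}
We now turn to \cite[Theorem 4.4]{Doe15}, where $W$ need not come from an urn and no mixture formula is available. Let $a,b>0$ be arbitrary, $s=a+b$ and $Z\sim Beta(a,b)$. All norms are taken over $[0,1]$. For integers $k\geq0$ put
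\[
\eta(x):=x(1-x)\,,\qquad\gamma_k(x):=a+k-(s+2k)x\,,\qquad L_ku:=\eta u'+\gamma_ku\,.
\]
Then $L_0$ is the Stein operator for $Beta(a,b)$ used in \cite{Sch01,GR13,Doe15}. We solve the Stein equation for polynomials only, which avoids all questions of regularity and boundary behaviour.

\begin{prop}\label{factors}
For each polynomial $h$ there is a polynomial $g$ with $L_0g=h-E[h(Z)]$. For all $k\geq1$ it satisfies
\begin{equation}\label{gbounds}
\fnorm{g^{(k-1)}}\leq\frac{\fnorm{h^{(k)}}}{k(s+k-1)}\qquad\text{and}\qquad\fnorm{g^{(k)}}\leq4\fnorm{h^{(k)}}\,.
\end{equation}
\end{prop}

\begin{remark}
Bounds of the first kind are known from \cite{GRR17}, and sharp pointwise bounds of both kinds are studied in \cite{RS26}. The point here is the short proof, which is found in Section \ref{proofs}. It uses the differentiated Stein equations of \cite{Doe15,DGV17}. Working with polynomials and the maximum principle is a standard device for Wright--Fisher generators (see \cite{Eth76}).
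\end{remark}

\begin{theorem}\label{plugin}
Let $W$ and $W'$ be $[0,1]$-valued random variables with the same law, defined on one probability space, and put $\Delta:=W'-W$. Let $\F\supseteq\sigma(W)$ be a sub-$\sigma$-algebra, let $\lambda>0$ and define $R$ and $S$ by
\[
\frac1\lambda E[\Delta\,|\,\F]=a-(a+b)W+R\,,\qquad\frac1{2\lambda}E[\Delta^2\,|\,\F]=W(1-W)+S\,.
\]
Then, for all $h\in C^{1,1}([0,1];\R)$,
\[
\bigl|E[h(W)]-E[h(Z)]\bigr|\leq\fnorm{h'}\Bigl(\frac{E\abs R}{a+b}+4E\abs S\Bigr)+\frac{4\fnorm{h''}}{6\lambda}E\abs\Delta^3\,.
\]
\end{theorem}

\begin{proof}
The Bernstein polynomials $h_m(x):=\sum_{j=0}^mh(j/m)\binom mjx^j(1-x)^{m-j}$ converge uniformly to $h$, by Proposition \ref{genprop} applied to constant success probabilities. For $m\geq2$ the values $h_m'(x)$ and $h_m''(x)$ are convex combinations of the numbers
\[
m\Bigl(h\bigl(\tfrac{j+1}m\bigr)-h\bigl(\tfrac jm\bigr)\Bigr)\quad\text{and}\quad m(m-1)\Bigl(h\bigl(\tfrac{j+2}m\bigr)-2h\bigl(\tfrac{j+1}m\bigr)+h\bigl(\tfrac jm\bigr)\Bigr)\,,
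\]
respectively. Hence $\fnorm{h_m'}\leq\fnorm{h'}$ and $\fnorm{h_m''}\leq\fnorm{h''}$, and we may assume that $h$ is a polynomial.

Take $g$ from Proposition \ref{factors}. Following \cite{Ro08} and \cite{Doe15}, we expand a primitive $G$ of $g$ around $W$ and condition on $\F$:
\begin{align*}
0=\frac1\lambda E\bigl[G(W')-G(W)\bigr]&=\frac1\lambda E\bigl[g(W)\Delta\bigr]+\frac1{2\lambda}E\bigl[g'(W)\Delta^2\bigr]+\varepsilon\\
&=E[h(W)]-E[h(Z)]+E[g(W)R]+E[g'(W)S]+\varepsilon\,,
\end{align*}
where $\abs\varepsilon\leq\fnorm{g''}E\abs\Delta^3/(6\lambda)$. By \eqref{gbounds} we have $\fnorm g\leq\fnorm{h'}/s$, $\fnorm{g'}\leq4\fnorm{h'}$ and $\fnorm{g''}\leq4\fnorm{h''}$, which gives the claim.
\end{proof}

The next statement is \cite[Theorem 4.4]{Doe15}. It follows from Theorem \ref{plugin} because the constants $C(\cdot,\cdot)$ are never below $4$, as we check in Section \ref{proofs}.

\begin{cor}\label{plugcor}
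Under the assumptions of Theorem \ref{plugin},
\begin{align*}
\bigl|E[h(W)]-E[h(Z)]\bigr|&\leq\fnorm{h'}\Bigl(\frac{E\abs R}{a+b}+C(a,b)E\abs S\Bigr)\\
&\quad+\frac{C(a+1,b+1)}{6\lambda}\Bigl(\fnorm{h''}+(a+b)C(a,b)\fnorm{h'}\Bigr)E\abs\Delta^3\,.
\end{align*}
\end{cor}

\section{Proofs for Section \ref{beta}}\label{proofs}

\begin{proof}[Proof of Proposition \ref{factors}]
For $j\geq0$ the polynomial $L_0x^j=(a+j)x^j-(s+j)x^{j+1}$ has degree $j+1$, and it has mean zero under $Beta(a,b)$ because $E[Z^{j+1}]=\frac{a+j}{s+j}E[Z^j]$. Hence $h$ is the sum of a constant and of $L_0g$ for some polynomial $g$, and the constant is $E[h(Z)]$. Since $(L_ku)'=L_{k+1}u'-(s+2k)u$, induction gives
\begin{equation}\label{diffeq}
L_kg^{(k)}=h^{(k)}+k(s+k-1)g^{(k-1)}\,,\qquad k\geq1\,.
\end{equation}

Fix $k\geq1$ and let $f:=g^{(k-1)}$. After changing the signs of $h$ and $g$ if necessary, we have $f(x_0)=\fnorm f$ for some $x_0\in[0,1]$. At this maximum the left hand side $\eta f''+\gamma_kf'$ of \eqref{diffeq} is nonpositive. Indeed, if $0<x_0<1$, then $f'(x_0)=0$ and $f''(x_0)\leq0$. At the end points $\eta$ vanishes, and $f'(0)\leq0<\gamma_k(0)$ if $x_0=0$, while $\gamma_k(1)<0\leq f'(1)$ if $x_0=1$. Therefore $k(s+k-1)\fnorm f\leq\fnorm{h^{(k)}}$, which is the first bound. By \eqref{diffeq} it implies
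\begin{equation}\label{Lbound}
\fnorm{L_kg^{(k)}}\leq M:=2\fnorm{h^{(k)}}\,.
\end{equation}

We deduce from \eqref{Lbound} that $\fnorm{g^{(k)}}\leq2M$. Let $x_1\in(0,1)$ be the zero of $\gamma_k$. On $[0,x_1]$ we have $\gamma_k\geq0$, so that $\varphi:=2/(1+\gamma_k)\leq2$. With the positive numbers $p:=a+k-1$ and $q:=b+k-1$, we compute
\begin{align*}
(1+\gamma_k)^2(L_k\varphi-1)&=2(s+2k)\eta+\gamma_k^2-1\\
&=\bigl(p(1-x)-qx\bigr)^2+2p(1-x)^2+2qx^2\geq0\,.
\end{align*}
Thus both functions $v:=M\varphi\pm g^{(k)}$ satisfy $L_kv\geq0$ on $[0,x_1]$. For $\varrho(x):=x^{a+k}(1-x)^{b+k}$ we have $(\varrho v)'=(\varrho/\eta)L_kv\geq0$ on $(0,x_1]$ and $(\varrho v)(0)=0$. Hence $v\geq0$, that is, $\abs{g^{(k)}}\leq M\varphi\leq2M$ on $[0,x_1]$. The substitution $x\mapsto1-x$ turns $L_k$ into the negative of the same operator with $a$ and $b$ interchanged, so the same bound holds on $[x_1,1]$.
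\end{proof}

\begin{proof}[Proof of Corollary \ref{plugcor}]
It suffices to show that $C(a,b)\geq4$ for all $a,b>0$. If $a\neq b$, we may assume $a<b$ by symmetry. By \eqref{betafun}, $B(a,b)\geq1/a$ if $b\leq1$ and $B(a,b)\leq1/b$ if $a>1$. So in each case of \eqref{con1} we have $C(a,b)\geq2(a+b)/a\geq4$. If $a=b<1$, then $C(a,a)=4$. If $a=b\geq1$, the substitution $u=t^a$ gives
\[
C(a,a)=2aB(a,\tfrac12)=2\int_0^1\bigl(1-u^{1/a}\bigr)^{-1/2}du\geq2\int_0^1(1-u)^{-1/2}du=4\,.\qedhere
\]
\end{proof}

\end{document}
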